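\documentclass[11pt]{amsart}
\usepackage[top=3.5cm,bottom=3.5cm,left=2.4cm,right=2.4cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,esint}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sfd}{\mathsf{d}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\X}{\mathrm{X}}
\newcommand{\Y}{\mathrm{Y}}
\newcommand{\Z}{\mathrm{Z}}
\newcommand{\Co}{\mathsf{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\GCBA}{\mathsf{GCBA}}
\newcommand{\CAT}{\mathsf{CAT}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\Lip}{Lip}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
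\newtheorem{example}[theorem]{Example}

\title[Sharp exponents for GCBA spaces]{Sharp Sobolev-to-Lipschitz and Poincar\'e exponents of geodesically complete spaces with curvature bounded from above}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a locally compact, geodesically complete length space with an upper curvature bound and dimension at most $n$ has the Sobolev-to-Lipschitz property, and satisfies a scale-invariant Morrey inequality, for every exponent $p>n$. For each purely $n$-dimensional space, we determine all the exponents $p\ge1$ for which the Sobolev-to-Lipschitz property holds, and all those for which a local $(1,p)$-Poincar\'e inequality holds. The first threshold is the largest codimension of a locally separating subset of the space, and the second is the same quantity for its blow-ups. In particular, the $(1,2)$-Poincar\'e inequality implies the $(1,1)$-Poincar\'e inequality. If the dimension is not constant, we show that the Poincar\'e inequality can fail for all finite exponents.
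\end{abstract}

\maketitle

\section{Introduction}

A $\GCBA$ space is a separable, locally compact, locally geodesically complete metric space $(\X,\sfd)$ with curvature locally bounded from above. The structure theory of these spaces is due to Lytchak--Nagano \cite{LN}. All small balls around a given point have the same integer dimension. If $\X^k$ is the set where this dimension is $k$, the \emph{canonical measures} of $\X$ and of the rescaled space $r^{-1}\X$ are
\[
\mu:=\sum_{k}\cH^k\llcorner\X^k\qquad\text{and}\qquad\mu_r:=\sum_k r^{-k}\,\cH^k\llcorner\X^k .
\]
The space is \emph{purely $n$-dimensional} if $\X=\X^n$. Among connected spaces, the purely dimensional ones are exactly those for which $\mu$ is locally doubling \cite{CS}. We assume throughout that there are no isolated points.

Caputo--Cavallucci--Ikonen \cite[Theorem 1.1]{CCI} proved that any two points of a length $\GCBA$ space are joined by almost shortest curves with zero length in a prescribed null set. By \cite{GIZ}, this yields the Sobolev-to-Lipschitz property and the Poincar\'e inequality with exponent $\infty$. Subsequently, Cavallucci--Marti--Mondino--Perales \cite[Theorem 1.3]{CMMP} proved a local $(1,1)$-Poincar\'e inequality for purely dimensional $\GCBA$ spaces that are locally uniquely orientable, in the spirit of Semmes' theorem \cite{Semmes}. Their hypothesis covers homology manifolds but excludes branching in codimension one, and they record the case of general $\GCBA$ spaces as an open problem. Model cases have been understood for a long time: see \cite{EF} for admissible polyhedra and \cite[Section 6]{HK} for gluings.

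The goal of this paper is to find the optimal exponents. We call $(\X,\sfd,\mu)$ a \emph{$p$-thick length space} if, for all $x,y\in\X$ and every Borel function $g\colon\X\to[0,\infty]$ in $L^p(\mu)$,
\[
\sfd(x,y)=\inf\Big\{\ell(\gamma):\ \gamma\text{ joins $x$ to $y$},\ \int_\gamma g\,\d s<\infty\Big\}.
\]
In other words, the almost shortest curves between any two points have positive $p$-modulus. This is a pointwise form of the $p$-thick geodesic condition of Creutz--Soultanis \cite{CrS}. The remaining terminology is explained in Section \ref{sec:prelim}.

\begin{theorem}\label{thm:main}
Let $(\X,\sfd)$ be a length $\GCBA$ space of dimension at most $n$ and let $n<p<\infty$. Then $(\X,\sfd,\mu)$ is a $p$-thick length space. Moreover:
\begin{itemize}
\item[(i)] ($p$-Sobolev-to-Lipschitz property) every $u\in N^{1,p}(\X)$ with $g_u\in L^\infty(\mu)$ agrees almost everywhere with a Lipschitz function $\tilde u$ satisfying $\Lip(\tilde u)=\|g_u\|_\infty$;
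\item[(ii)] (Morrey inequality) if $B(x_0,r_0)$ is a tiny ball of capacity at most $N$, then there is $C=C(N,n,p)$ such that
\begin{equation}\label{eq:morrey}
\osc_{B(x,r)}u\le Cr\Big(\int_{B(x,2r)}g^p\,\d\mu_r\Big)^{1/p}
\end{equation}
for all $x\in B(x_0,r_0)$, all $0<r\le r_0/C$ and every function $u$ with upper gradient $g$.
\end{itemize}
\end{theorem}

Tiny balls have finite dimension, so the theorem of \cite{CCI} is recovered by taking $g=\infty$ on a null set and $g=0$ elsewhere. For $n\ge2$, the wedge of two copies of $\R^n$ shows that all three conclusions can fail at $p=n$.

An individual space may admit smaller exponents. Let $\X$ be purely $n$-dimensional and let $\dim$ denote the topological dimension. The \emph{separation codimension} of $\X$ is
\[
\sigma(\X):=\max\{n-\dim S\}\in\{1,\dots,n\},
\]
where $S$ ranges over the relatively closed subsets of connected open sets $U\subseteq\X$ for which $U\setminus S$ is disconnected. A \emph{blow-up} of $\X$ is a pointed Gromov--Hausdorff limit of $(r_i^{-1}\X,x_i)$, where $r_i\to0$ and the points $x_i$ stay in a compact set. Blow-ups are again purely $n$-dimensional $\GCBA$ spaces, and we put
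\[
\sigma^*(\X):=\max\{\sigma(\Y):\ \Y\text{ is a blow-up of }\X\}.
\]

\begin{theorem}\label{thm:sharp}
Let $(\X,\sfd)$ be a purely $n$-dimensional length $\GCBA$ space and let $1\le p<\infty$. Then:
\begin{itemize}
\item[(i)] $\X$ has the $p$-Sobolev-to-Lipschitz property if and only if $p>\sigma(\X)$ or $\sigma(\X)=1$;
\item[(ii)] $\X$ satisfies a local $(1,p)$-Poincar\'e inequality if and only if $p>\sigma^*(\X)$ or $\sigma^*(\X)=1$.
\end{itemize}
\end{theorem}

This settles the problem of \cite{CMMP} whenever $\mu$ is locally doubling. It also gives a self-improvement of the exponent far beyond the one valid in general doubling spaces \cite{KZ}.

\begin{corollary}
Let $(\X,\sfd)$ be a purely $n$-dimensional length $\GCBA$ space. The set of finite $p$ for which $\X$ satisfies a local $(1,p)$-Poincar\'e inequality is either $[1,\infty)$ or $(m,\infty)$ with $m\in\{2,\dots,n\}$. The validity of the $p$-Sobolev-to-Lipschitz property depends only on $p$ and on the homeomorphism type of $\X$.
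\end{corollary}

Without pure dimensionality, the only obstruction to the Sobolev-to-Lipschitz property is still the obvious one. We say that $\X$ has the \emph{$p$-constancy property} if, for every connected open $\Omega\subseteq\X$, every $v\in N^{1,p}_{\rm loc}(\Omega)$ with $g_v=0$ is almost everywhere constant.

\begin{theorem}\label{thm:constancy}
Let $1\le p<\infty$. A length $\GCBA$ space has the $p$-Sobolev-to-Lipschitz property if and only if it has the $p$-constancy property.
\end{theorem}

The following examples delimit these results. The last three are constructed in Section \ref{sec:examples}.
\begin{enumerate}
\item Two copies of $\R^n$ glued along $\R^k$, $0\le k<n$, have $\sigma=\sigma^*=n-k$. So all thresholds occur.
\item There is a space with parts of dimensions $2$ and $3$ that satisfies no local $(1,p)$-Poincar\'e inequality with $p<\infty$. Thus, for the usual inequality with $\mu$-averages, the exponent $\infty$ of \cite{CCI} is optimal on the whole class. This is why \eqref{eq:morrey} involves $\mu_r$.
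\item In mixed dimension, the Sobolev-to-Lipschitz threshold takes every value in $(2,3)$ within a single homeomorphism type.
\item There is a purely $4$-dimensional space with $\sigma(\X)=\sigma(T_x\X)=1$ for all $x$, and $\sigma^*(\X)\ge2$. So the two thresholds in Theorem \ref{thm:sharp} can differ, and tangent cones cannot replace blow-ups.
\end{enumerate}
We do not characterize the spaces of mixed dimension that satisfy the usual Poincar\'e inequality.

\subsection{Strategy of the proof}
The main geometric step, Theorem \ref{thm:avoid}, concerns an arbitrary closed set $S$ of singular points. By Baire's theorem, along an open piece of $S$ the space is close to one fixed cone at all small scales. There, every point outside $S$ can be moved to one of boundedly many reference points by a short curve that avoids $S$. If $S$ separates two reference points, then it meets all nearby fibres of an almost affine map, and it is a Lipschitz manifold. We call such a piece a \emph{wall}.

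If the Sobolev-to-Lipschitz property fails, we find a function with zero gradient that jumps across a wall. If the Poincar\'e inequality fails, we rescale at an almost worst ball and find a jump across a wall of a blow-up. In both cases it remains to compare $p$ with the codimension of the wall.

Several tools are borrowed. The almost affine maps are a version of the strainer maps of \cite{LN}, whose openness and fibres are studied there; singularities of codimension one are analysed in \cite{Nagano}. The use of regular directions in Lemma \ref{lem:slope} comes from \cite{CCI}. Confining $S$ near the spine of a cone is the cone-splitting principle, as in \cite{CN}, and rescaling at a worst ball is a standard device in regularity theory, as in \cite{Simon}.

\section{Preliminaries}\label{sec:prelim}

Open and closed balls are denoted by $B(x,r)$ and $\overline B(x,r)$, and $\mathbb B^k(r)$ is the open ball of radius $r$ around $0\in\R^k$. The space $\R^0$ is a point. Geodesics have unit speed. The letters $c,C$ in estimates stand for positive constants that may change from line to line.

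\subsection{Analysis on metric spaces}
Our reference is \cite{HKST}. A Borel function $g\ge0$ is an \emph{upper gradient} of $u$ if $|u(a)-u(b)|\le\int_\gamma g\,\d s$ for every rectifiable curve $\gamma$ with endpoints $a,b$. The pointwise and the asymptotic Lipschitz constants of a locally Lipschitz function are upper gradients. For $1\le p<\infty$, the space $N^{1,p}(\X)$ consists of the $p$-integrable functions with a $p$-integrable upper gradient. The \emph{minimal $p$-weak upper gradient} $g_u$ is the least element of the $L^p$-closure of the set of these upper gradients. It is local: $g_u=g_v$ a.e.\ on $\{u=v\}$. On Euclidean open sets one obtains the usual Sobolev functions, with $g_u=|\nabla u|$.

The \emph{$p$-Sobolev-to-Lipschitz property} is the statement of Theorem \ref{thm:main}.(i). We say that $\X$ satisfies a \emph{local $(1,p)$-Poincar\'e inequality} if for every compact $K\subseteq\X$ there are $C,\lambda\ge1$ and $r_K>0$ such that
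\begin{equation}\label{eq:PI}
\fint_{B(x,r)}|u-u_{B(x,r)}|\,\d\mu\le Cr\Big(\fint_{B(x,\lambda r)}g^p\,\d\mu\Big)^{1/p}
\end{equation}
for all $x\in K$, $r\le r_K$ and every locally integrable $u$ with upper gradient $g$. Here $u_B$ is the mean of $u$ on $B$. Unlike in the case $p=\infty$ of \cite{CCI}, the constants may depend on $K$.

We use two general results. The first is density in energy \cite[Theorem 1.1]{EB}: in a complete separable space with a Radon measure that is positive and finite on balls, every $u\in N^{1,p}$ is the $L^p$-limit of Lipschitz functions whose asymptotic Lipschitz constants converge to $g_u$ in $L^p$. The second is the coarea inequality \cite{EH}: if $F\colon\X\to\R^{n-1}$ is Lipschitz and $G\ge0$ is Borel, then
\begin{equation}\label{eq:coarea}
\int^*_{\R^{n-1}}\int_{F^{-1}(w)}G\,\d\cH^1\,\d w\le C_n\Lip(F)^{n-1}\int_\X G\,\d\cH^n .
\end{equation}

\subsection{$\GCBA$ spaces}
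Let $D_\kappa$ be the diameter of the model surface of curvature $\kappa$. A ball $B(x_0,r_0)$ in a $\GCBA$ space is \emph{tiny} if $\overline B(x_0,10r_0)$ is compact and $\CAT(\kappa)$, with $r_0\le\min\{1,D_\kappa/100\}$. It has \emph{capacity at most $N$} if $\overline B(x_0,5r_0)$ is $N$-doubling. A \emph{model space} is a proper, geodesically complete $\CAT(0)$ space. We need the following facts.
\begin{itemize}
\item[(G1)] Every tiny ball has finite capacity. For $x\in B(x_0,r_0)$ and $r<r_0$, the geodesic contraction maps $B(x,r_0)$ onto $B(x,r)$ and is $(2r/r_0)$-Lipschitz \cite[Sections 3.1, 5.1, 5.2]{LN}.
\item[(G2)] The tangent cone $T_x\X$ is a doubling model space and a Euclidean cone, with tip $o$. For small $r$, the map $\log_x$ sends $\overline B(x,r)$ onto $\overline B(o,r)$ and changes distances by $o(r)$ \cite[Section 5]{LN}.
\item[(G3)] The measure $\mu$ is locally finite and positive on open sets. Almost every point is \emph{regular}, meaning that its tangent cone is a Euclidean space. If $\X^k\ne\emptyset$, then some point has tangent cone $\R^k$ \cite[Theorems 1.2--1.4]{LN}.
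\end{itemize}

Let $(\X,x)$ be a pointed $\GCBA$ space, $(\Y,y)$ a pointed model space and $0<\eps<1/10$. A map $f\colon\overline B(x,1/\eps)\to\Y$ is an \emph{$\eps$-approximation} if its domain is compact and $\CAT(\eps^4)$, it changes distances by at most $\eps$, $\sfd(f(x),y)\le\eps$, and every point of $B(y,1/(2\eps))$ is within $\eps$ of its image. If such a map exists, $(\X,x)$ is \emph{$\eps$-close} to $(\Y,y)$. In the domain of $f$, distance functions are convex, and geodesics are unique and extend up to the boundary.

We write $(\X_i,x_i)\to(\Y,y)$ if $\eps_i$-approximations with $\eps_i\to0$ are given. As usual, we realize the convergence in a common ambient space in order to take limits of points, maps and measures. By Gromov's compactness theorem and \cite[Section 4.2]{LN}, we have:
\begin{itemize}
\item[(G4)] If $B(x_{0,i},r_{0,i})\subseteq\X_i$ are tiny balls of capacity at most $N$, $x_i\in B(x_{0,i},2r_{0,i})$ and $r_i/r_{0,i}\to0$, then a subsequence of $(r_i^{-1}\X_i,x_i)$ converges to a model space.
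\end{itemize}

\subsection{Almost affine maps}
The next lemma is a variant of results in \cite[Sections 8 and 9]{LN}. We prove it in the form we need.

\begin{lemma}\label{lem:affine}
Let $\Y=\R^k\times\Z$ be a model space, let $\pi\colon\Y\to\R^k$ be the projection, let $\pi(y)=0$ and let $0<\delta\le1/100$. If $\eps$ is small enough, then for every $\eps$-approximation $f$ from $(\X,x)$ to $(\Y,y)$ there is a Lipschitz map $F\colon\X\to\R^k$ with $F(x)=0$ and the following properties, where $B:=B(x,1/\delta)$.
\begin{itemize}
\item[(i)] $|F-\pi\circ f|\le\delta$ on $B$.
\item[(ii)] For every geodesic $\gamma$ in $B$ there is $v\in\R^k$ with $|v|\le1$, and with $|v|=1$ if $\Z$ is a point, such that
\begin{equation}\label{eq:affine}
|F(\gamma(t))-F(\gamma(s))-(t-s)v|\le\delta|t-s|\quad\text{for all }s,t.
\end{equation}
\item[(iii)] If $a\in B$ and $|w-F(a)|\le1/\delta$, there is $b\in F^{-1}(w)$ with $\sfd(a,b)\le2|w-F(a)|$.
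\item[(iv)] Points $a,b\in B$ in the same fibre of $F$ are joined in that fibre by a curve of length at most $2\sfd(a,b)$.
\end{itemize}
\end{lemma}

\begin{proof}
It suffices to consider a sequence $(\X_i,x_i)\to(\Y,y)$ and to construct $F_i$ for large $i$. Let $T_i\to\infty$ slowly, and let $p_i^j\in\X_i$ approximate the translate of $y$ by $-T_i$ along the $j$-th axis of $\R^k$. Put $F_i^j:=\sfd(p_i^j,\cdot)-\sfd(p_i^j,x_i)$. On every ball of fixed radius around $x_i$, these functions are eventually convex and $F_i\to\pi$ uniformly. This gives (i).

Let $\gamma_i$ be geodesics in $B(x_i,10/\delta)$. Extend them by length $1$ at both ends. A subsequence converges to a geodesic $\gamma$, and $\pi\circ\gamma$ has a constant velocity $v$ with $|v|\le1$, where $|v|=1$ if $\Z$ is a point. When convex functions converge to an affine function, their one-sided derivatives converge uniformly away from the endpoints. So \eqref{eq:affine} eventually holds on the original segments. Arguing by contradiction, (ii) holds on $B(x_i,10/\delta)$ for large $i$. The same argument, applied to geodesics that approximate segments parallel to $\R^k$, gives the following for large $i$:
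\begin{itemize}
\item[($*$)] for every $b\in B(x_i,9/\delta)$ and every unit vector $v$, some geodesic of length $1$ starting at $b$ satisfies \eqref{eq:affine}.
\end{itemize}
We fix such an $i$ and drop it from the notation.

We prove (iii) for all $a\in B(x,3/\delta)$. Let $b$ minimize $2|F-w|+\sfd(a,\cdot)$ on $\overline B(x,9/\delta)$. Comparison with $a$ gives $\sfd(a,b)\le2|F(a)-w|$, so $b\in B(x,5/\delta)$. If $F(b)\ne w$, apply ($*$) in the direction of $w-F(b)$. Along this geodesic the function initially decreases at rate at least $2(1-\delta)-1>0$, which is impossible.

For (iv), fix a small $h>0$. Suppose that $a'$ lies in the fibre and $h<\sfd(a',b)\le\sfd(a,b)$. The geodesic from $a'$ to $b$ satisfies \eqref{eq:affine} with $|v|\le\delta$, so following it for time $h$ changes $F$ by at most $2\delta h$. By (iii), we return to the fibre by moving at most $4\delta h\le h/3$. The new point is within $4h/3$ of $a'$, and it is closer to $b$ by at least $2h/3$. Iterating, we get a chain from $a$ to $b$ in the fibre, with steps at most $4h/3$ and total length at most $2\sfd(a,b)$. We join consecutive points by geodesics, let $h\to0$ and apply the Arzel\`a--Ascoli theorem.
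\end{proof}

For $0<\delta\le1$, a \emph{$\delta$-chart of size $\rho$ at $z$} is a $(1+\delta)$-biLipschitz map $\phi\colon\mathbb B^k(\rho)\to\X$ with $\phi(0)=z$, whose image is open and contains $B(z,\rho/2)$. A \emph{chart} is a $1$-chart. On its image we have $\mu=\cH^k$.

\begin{lemma}\label{lem:chart}
Let $(\X_i,x_i)\to(\Y,y)$, let $z_i\to z$ with $T_z\Y=\R^k$, and let $0<\delta\le1$. There is $\rho>0$ such that, for large $i$, the space $\X_i$ has a $k$-dimensional $\delta$-chart of size $\rho$ at $z_i$.
\end{lemma}

\begin{proof}
Given $\eps$, if $\rho$ is small and then $i$ is large, $(\rho^{-1}\X_i,z_i)$ is $\eps$-close to $(\R^k,0)$. The map of Lemma \ref{lem:affine} is biLipschitz with constant close to $1$ by (ii), and it covers $\mathbb B^k(1)$ by (iii). We take its inverse and scale back.
\end{proof}

We record four consequences.
\begin{itemize}
\item[(C1)] There is a chart at every regular point of a $\GCBA$ space.
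\item[(C2)] Call a geodesic $\gamma$ with $\gamma(0)=z$ \emph{regular} if its initial unit vector is a regular point of $T_z\X$. For such $\gamma$ and every $\delta$, there is $\rho>0$ such that $\X$ has a $\delta$-chart of size $\rho t$ at $\gamma(t)$ for all small $t>0$. The directions of regular geodesics are dense in the space of directions at $z$.
\item[(C3)] If $B(x_0,r_0)$ is tiny of capacity at most $N$, then $\mu_r(B(x,r))\ge c$ for $x\in B(x_0,2r_0)$ and $r\le cr_0$, where $c=c(N)>0$.
\item[(C4)] If $\X$ is purely $n$-dimensional, then $cr^n\le\mu(B(x,r))\le Cr^n$ for $x$ in a compact set and $r$ small. Every blow-up is purely $n$-dimensional. Along a subsequence, the rescaled measures converge weakly to a measure $\mm$ on the blow-up that is Ahlfors $n$-regular, hence comparable to $\cH^n$.
\end{itemize}
Indeed, (C1) and the first claim of (C2) follow by applying Lemma \ref{lem:chart} to $(t_i^{-1}\X,z)\to(T_z\X,o)$ for arbitrary sequences $t_i\to0$. The regular points of $T_z\X$ are dense and invariant under dilations, which gives the second claim. A sequence of counterexamples to (C3) would contradict (G4), (G3) and Lemma \ref{lem:chart}. In (C4), the volume bounds come from (C3) and (G1), and pure dimensionality comes from (G3) and Lemma \ref{lem:chart}.

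\begin{lemma}\label{lem:slope}
Let $\X$ be a $\GCBA$ space and let $u\in N^{1,p}_{\rm loc}(\X)$ be locally Lipschitz with $g_u\le1$. Then the constant $1$ is an upper gradient of $u$.
\end{lemma}

\begin{proof}
On the image of a $\delta$-chart, $u$ is $(1+\delta)^2$-Lipschitz. By (C2) and continuity, every regular geodesic $\gamma$ starting at $z$ satisfies $\limsup_{t\to0}|u(\gamma(t))-u(z)|/t\le1$. Let $y_i\to z$ and $t_i:=\sfd(y_i,z)>0$. Along a subsequence, the directions from $z$ to $y_i$ converge. Given $\eta>0$, by (C2) and (G2) there is a regular geodesic with $\sfd(y_i,\gamma(t_i))\le\eta t_i$ for large $i$. Hence $\limsup|u(y_i)-u(z)|/t_i\le1+\eta L$, where $L$ is a Lipschitz constant of $u$ near $z$. So the pointwise Lipschitz constant of $u$ is at most $1$ everywhere.
\end{proof}

Fibres will be used through the following notion.

\begin{definition}
A set $A\subseteq B(z,2r)$ is \emph{$k$-linked at $(z,r)$} by a $2$-Lipschitz map $F\colon B(z,10r)\to\R^k$ if, for all $a,b\in A$ and all $w\in\mathbb B^k(r/20)$, the fibre $F^{-1}(w)$ contains a rectifiable curve from $B(a,r/4)$ to $B(b,r/4)$.
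\end{definition}

\begin{lemma}\label{lem:cross}
Let $\X$ be purely $n$-dimensional and let $\{a^1,a^2\}$ be $(n-1)$-linked at $(z,r)$, with $\sfd(a^1,a^2)\ge2r/3$. If $u$ is measurable with upper gradient $g$ and $c_1,c_2\in\R$, then
\[
|c_1-c_2|\le C_nr^{1-n}\int_{B(z,10r)}g\,\d\mu+C_nr^{-n}\sum_{j=1,2}\int_{B(a^j,r/3)}|u-c_j|\,\d\mu .
\]
\end{lemma}

\begin{proof}
Let $G$ be a Borel majorant of $g+\frac{12}r\sum_j|u-c_j|\chi_{B(a^j,r/3)}$ that agrees with it almost everywhere. For $|w|<r/20$, the fibre over $w$ contains an injective rectifiable curve with length at least $r/12$ in each of the disjoint balls $B(a^j,r/3)$. Averaging the upper gradient inequality over pairs of points in these two parts gives $|c_1-c_2|\le\int_{F^{-1}(w)}G\,\d\cH^1$. We integrate in $w$ and use \eqref{eq:coarea}.
\end{proof}

\section{Proof of the main theorems}

For a closed set $S\subseteq\X$, let $\sfd_S(a,b)\in[0,\infty]$ be the infimum of the lengths of the curves from $a$ to $b$ in $\X\setminus S$. The main theorems rest on the following result, which is proved in Section \ref{sec:avoid}.

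\begin{theorem}\label{thm:avoid}
Let $\X$ be a $\GCBA$ space and let $S\subseteq\X$ be a nonempty closed set without regular points. There are an open set $V$ meeting $S$, integers $k\ge0$ and $m\ge1$, and constants $L\ge1$, $r_0>0$ with the following property. For all $z\in S\cap V$ and $0<r\le r_0$, there is an $r$-separated set $A(z,r)\subseteq B(z,2r)$ of $m$ points, at distance at least $r/2$ from $S$, such that:
\begin{itemize}
\item[(i)] $\sfd_S(a,A(z,r))\le L(\sfd(a,z)+r)$ for every $a\in V\setminus S$;
\item[(ii)] $A(z,r)$ is $k$-linked at $(z,r)$ by a map that is biLipschitz on $S\cap B(z,10r)$;
\item[(iii)] if $\X$ is an open subset of a model space $\Y$, $\X_i\to\Y$, and $(z_i,a_i,b_i)\to(z,a,b)$ with $a,b\in A(z,r)$, then $\{a_i,b_i\}$ is $k$-linked at $(z_i,r)$ for large $i$.
\end{itemize}
\end{theorem}

For a measurable function $v$, let $S(v)$ be the closed set of points that have no neighbourhood on which $v$ is almost everywhere constant.

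\begin{corollary}[Walls]\label{cor:wall}
Suppose that $S(v)$ is nonempty and has no regular points. Apply Theorem \ref{thm:avoid} to $S=S(v)$. There are numbers $c_1\ne c_2$ and a relatively open set $W\subseteq S\cap V$, biLipschitz to a ball of $\R^k$, such that for all $z\in W$ and $r\le r_0$ some $a^1,a^2\in A(z,r)$ satisfy
\begin{equation}\label{eq:jump}
v=c_j\quad\text{a.e.\ on }B(a^j,r/2),\qquad j=1,2.
\end{equation}
In particular, $v$ has no continuous representative near any point of $W$. If $\X$ is purely $n$-dimensional, then $1\le n-k\le\sigma(\X)$.
\end{corollary}

\begin{proof}
By (G3), $\mu(S)=0$. We may assume that $v$ is locally constant on $\X\setminus S$. Since $V$ meets $S$, the function $v$ takes two values $c_1\ne c_2$ on $V\setminus S$. By (i), it takes both on every $A(z,r)$. Small balls are connected, so \eqref{eq:jump} follows.

Fix $z_0\in S\cap V$ and $r\le r_0$ with $B(z_0,10r)\subseteq V$, and let $F$ be the map in (ii). Every fibre over $\mathbb B^k(r/20)$ contains a curve from $\{v=c_1\}\setminus S$ to $\{v=c_2\}\setminus S$, so it meets $S$. Hence $F$ is a biLipschitz map from $W:=S\cap F^{-1}(\mathbb B^k(r/20))$ onto $\mathbb B^k(r/20)$.

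In the purely $n$-dimensional case, $\mu(S)=0$ gives $k<n$. If $U$ is a small ball centered on $W$, then $U\cap S\subseteq W$, and $U\setminus S$ is disconnected by \eqref{eq:jump}. So $n-k\le\sigma(\X)$.
\end{proof}

By (C1), the corollary applies to every $v\in N^{1,p}_{\rm loc}$ with $g_v=0$ and $S(v)\ne\emptyset$.

\subsection{From constancy to Lipschitz bounds}

\begin{proposition}\label{prop:lip}
Let $\X$ be a length $\GCBA$ space with the $p$-constancy property. Every $u\in N^{1,p}_{\rm loc}(\X)$ with $g_u\le1$ has a $1$-Lipschitz representative.
\end{proposition}

\begin{proof}
Let $S$ be the closed set of points near which $u$ has no Lipschitz representative. It has no regular points by (C1), so $\mu(S)=0$. Let $\tilde u$ be the continuous representative of $u$ on $\X\setminus S$. By Lemma \ref{lem:slope}, it is $1$-Lipschitz for $\sfd_S$. Since $\X$ is a length space, it suffices to show that $S=\emptyset$.

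Suppose not, and apply Theorem \ref{thm:avoid}. Fix $z\in S\cap V$. By (i), $\tilde u$ is bounded near $z$. So, along some sequence $r_j\to0$, the sets $\tilde u(A(z,r_j))$ converge to a set $E(z)\subseteq\R$ with at most $m$ elements. Passing to the limit in (i), we get
\begin{equation}\label{eq:traces}
\operatorname{dist}(\tilde u(a),E(z))\le L\,\sfd(a,z)\qquad\text{for all }a\in V\setminus S.
\end{equation}

We claim that $E(z)$ is a singleton. Otherwise, choose a nondegenerate interval $[c,c']$ strictly between two consecutive elements of $E(z)$. By \eqref{eq:traces}, $\tilde u$ omits $[c,c']$ on a small ball $B$ around $z$. Thus $v:=\min\{\max\{u,c\},c'\}$ takes only the values $c,c'$ almost everywhere on $B$, and $g_v=0$ there by locality. Both values are taken on sets of positive measure, by the definition of $E(z)$ and the continuity of $\tilde u$. This contradicts the constancy property.

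Now let $B\subseteq V$ be a convex ball centered on $S$, and let $a,b\in B\setminus S$. If the geodesic between them avoids $S$, then $|\tilde u(a)-\tilde u(b)|\le\sfd(a,b)$. If it contains a point $z\in S$, then \eqref{eq:traces} and the claim give $|\tilde u(a)-\tilde u(b)|\le L\,\sfd(a,b)$. So $u$ has a Lipschitz representative on $B$, contrary to the definition of $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:constancy}]
Assume the constancy property. Proposition \ref{prop:lip}, applied to multiples of $u$, gives a representative with $\Lip(\tilde u)\le\|g_u\|_\infty$. The reverse inequality holds because $g_u=g_{\tilde u}\le\Lip(\tilde u)$.

If the constancy property fails, then by truncation it fails for a bounded function $v$ on some $\Omega$. By Corollary \ref{cor:wall}, there is $z\in\Omega$ near which $v$ has no continuous representative. Multiply $v$ by a Lipschitz function that is compactly supported in $\Omega$ and equal to $1$ near $z$. The product lies in $N^{1,p}(\X)$, has bounded minimal weak upper gradient, and has no Lipschitz representative.
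\end{proof}

\subsection{Exponents above the dimension}
We call $B(z,s)$ \emph{admissible} in $B(x,2r)$ if $\sfd(z,x)+2s\le2r$. In that case, every ball admissible in $B(z,2s)$ is admissible in $B(x,2r)$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first prove \eqref{eq:morrey} when $u$ is Lipschitz on $B(x,2r)$ and $\inf g>0$. Suppose that, for fixed $N,n,p$, it fails with $C=i$ for a space $\X_i$, a ball $B(x_i',r_i)$ and a pair $(u_i,g_i)$. Let $P_i>i$ be the supremum of the scale-invariant quotients
\[
\frac{\osc_{B(z,s)}u_i}{s\,\|g_i\|_{L^p(B(z,2s),\,\mu_s)}}
\]
over the balls admissible in $B(x_i',2r_i)$. For large $i$ it is finite, by (C3) and the assumptions on $u_i$ and $g_i$. Choose an admissible ball with quotient at least $P_i/2$, and rescale $\X_i$ so that this ball becomes $B(x_i,1)$. After an affine change of $u_i$ and the corresponding change of $g_i$,
\[
u_i(x_i)=0,\qquad\osc_{B(x_i,1)}u_i=1,\qquad\|g_i\|_{L^p(B(x_i,2),\,\mu)}\le2/P_i,
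\]
where $\mu$ is now the canonical measure of the rescaled space. Since $\mu_s\le s^{-n}\mu$ for $s\le1$, every ball admissible in $B(x_i,2)$ satisfies
\[
\osc_{B(z,s)}u_i\le P_i\,s^{1-n/p}\,\|g_i\|_{L^p(B(x_i,2),\,\mu)}\le2s^{1-n/p}.
\]
By (G4) and the Arzel\`a--Ascoli theorem, along a subsequence $(\X_i,x_i)\to(\Y,y)$ and $u_i$ converges locally uniformly to a continuous nonconstant function $v$ on $B(y,2)$. Near a regular point of $B(y,2)$, we apply the Euclidean Poincar\'e inequality in the charts of Lemma \ref{lem:chart}. As $\|g_i\|_p\to0$, the limit $v$ is constant near that point. So $S(v)$ is nonempty and has no regular points, and Corollary \ref{cor:wall} contradicts the continuity of $v$.

Now let $u,g$ be arbitrary, and assume that the right-hand side $K$ of \eqref{eq:morrey} is finite. By the Vitali--Carath\'eodory theorem, we may assume that $g$ is lower semicontinuous on $\overline B(x,2r)$ and $g\ge c>0$. Take continuous functions $g_j\ge c$ increasing to $g$, and fix $a,b\in B(x,r)$. Let $u_j(z)$ be the infimum of $\int_\gamma g_j\,\d s$ over the curves from $a$ to $z$ in $\overline B(x,2r)$. This ball is convex, so $u_j$ is Lipschitz, and $g_j$ is an upper gradient of it. By the first part, there are curves $\gamma_j$ from $a$ to $b$ with $\int_{\gamma_j}g_j\,\d s\le K+1/j$. Their lengths are bounded. A limit curve $\gamma$ satisfies $\int_\gamma g_l\,\d s\le K$ for every $l$, so $|u(a)-u(b)|\le\int_\gamma g\,\d s\le K$. This proves (ii).

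Since $p>n$ and $\mu_r\le r^{-n}\mu$ for $r\le1$, statement (ii) shows that every function with an upper gradient in $L^p_{\rm loc}$ is continuous. By Corollary \ref{cor:wall}, $\X$ has the $p$-constancy property, and (i) follows from Theorem \ref{thm:constancy}.

Finally, fix $x,y\in\X$ and a Borel function $g\ge0$ in $L^p(\mu)$. Define
\[
u(z):=\min\Big\{\sfd(x,y)+1,\ \inf\Big\{\ell(\gamma):\ \gamma\text{ joins $x$ to $z$},\ \int_\gamma g\,\d s<\infty\Big\}\Big\}.
\]
By concatenation, $1+\eta g$ is an upper gradient of $u$ for every $\eta>0$. So $u$ is continuous and $g_u\le1$. By Proposition \ref{prop:lip}, $u$ is $1$-Lipschitz. As $u(x)=0$, we get $u(y)\le\sfd(x,y)$, so $\X$ is a $p$-thick length space.
\end{proof}

\subsection{Crossing walls of small codimension}
We prove that the conditions in Theorem \ref{thm:sharp} are sufficient.

\begin{proof}[Proof of Theorem \ref{thm:sharp}.(i), sufficiency]
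By Theorem \ref{thm:constancy}, it is enough to check the constancy property. Suppose that it fails. After shrinking $\Omega$, we have $v\in N^{1,p}(\Omega)$ with $g_v=0$ and $S(v)\ne\emptyset$. Let $W,k,c_1,c_2$ be given by Corollary \ref{cor:wall}. Since $n-k\le\sigma(\X)$, either $k=n-1$ or $p>n-k$.

The function $v$ has upper gradients $g_j$ with $\|g_j\|_p\le2^{-j}$. If $k=n-1$, then \eqref{eq:jump}, Theorem \ref{thm:avoid}.(ii) and Lemma \ref{lem:cross} give $c_1=c_2$, a contradiction.

Let $p>n-k$ and put $g:=\sum_jg_j\in L^p$. Then $v$ is constant along every rectifiable curve on which $g$ is integrable. Since $\cH^k(W)>0$, the $5r$-covering lemma gives $z\in W$ and $M<\infty$ with
\begin{equation}\label{eq:density}
\int_{B(z,r)}g^p\,\d\mu\le Mr^k\qquad\text{for all small }r.
\end{equation}
We show that $v(z)=c_1$. By symmetry also $v(z)=c_2$, which is the desired contradiction.

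Choose $r_i\to0$ such that the points $a^1\in A(z,r_i)$ of \eqref{eq:jump} converge, after rescaling by $r_i^{-1}$, to a point of $T_z\X$. Take a regular point $\xi\ne o$ of $T_z\X$ within $1/4$ of the limit, and a geodesic $\gamma$ from $z$ in the direction of $\xi$. By (G2), $\gamma(|\xi|r_i)\in B(a^1,r_i/2)$ for large $i$. By (C2), there are $\rho\le1/2$ and $t_0>0$ such that $\Omega$ has a chart of size $\rho t$ at $\gamma(t)$ for $0<t\le t_0$. The function $v$ is a.e.\ constant on the image of each of these charts. By connectedness, all the constants equal $c_1$.

Put $t_l:=(1-\rho/4)^lt_0$ and $B_l:=B(\gamma(t_l),\rho t_l/4)$. The image of the chart at $\gamma(t_l)$ contains $B_l\cup B_{l+1}$ and lies in $B(z,2t_l)$. Choose independent random points $y_l\in B_l$, uniformly with respect to $\mu$. Let $\theta_l$ be the curve from $y_l$ to $y_{l+1}$ that is a straight segment in this chart. Recall the Euclidean segment inequality: for $G\ge0$ on $\mathbb B=\mathbb B^n(s)$, the integral of $\int_{[a,b]}G$ over $(a,b)\in\mathbb B\times\mathbb B$ is at most $C_ns^{n+1}\int_{\mathbb B}G$. Together with H\"older's inequality and \eqref{eq:density}, it gives, for $t_0$ small,
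\[
\mathbb E\int_{\theta_l}g\,\d s\le Ct_l^{1-n}\int_{B(z,2t_l)}g\,\d\mu\le Ct_l^{1-(n-k)/p}.
\]
These bounds are summable, and $\ell(\theta_l)\le Ct_l$. So, almost surely, the $\theta_l$ concatenate to a rectifiable curve from $y_0$ to $z$ on which $g$ is integrable, and $v(y_0)=c_1$. Hence $v(z)=c_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}.(ii), sufficiency]
We prove \eqref{eq:PI} with $\lambda=2$. By truncation and density in energy, applied to $\overline B(x,2r)$ with the measure $\mu\llcorner B(x,2r)$, it suffices to treat Lipschitz functions on $B(x,2r)$. Adding a small constant to $g$, we may assume that $\inf g>0$.

\emph{Step 1: rescaling.} Suppose that the inequality fails on a compact set $K$. By (C4), there are $x_i'\in K$, $r_i\to0$ and pairs $(u_i,g_i)$ as above for which the suprema $P_i$ of
\[
\frac{\inf_{c\in\R}\int_{B(z,s)}|u_i-c|\,\d\cH^n}{s^{n+1-n/p}\,\|g_i\|_{L^p(B(z,2s))}}
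\]
over the balls admissible in $B(x_i',2r_i)$ are finite and tend to infinity. Choose an admissible ball with quotient at least $P_i/2$, and let $\X_i$ be the rescaling of $\X$ in which it becomes $B(x_i,1)$. Integrals on $\X_i$ are taken with respect to its own measure $\cH^n$. We normalize so that
\begin{equation}\label{eq:normal}
\int_{B(x_i,1)}|u_i|=\inf_c\int_{B(x_i,1)}|u_i-c|=1,\qquad\|g_i\|_{L^p(B(x_i,2))}\le2/P_i .
\end{equation}
The measures $\nu_i:=P_i^pg_i^p\,\cH^n\llcorner B(x_i,2)$ have mass at most $2^p$, and every ball admissible in $B(x_i,2)$ satisfies
\begin{equation}\label{eq:small}
\inf_c\int_{B(z,s)}|u_i-c|\le s^{n+1-n/p}\,\nu_i(B(z,2s))^{1/p}.
\end{equation}
Along a subsequence, $(\X_i,x_i)$ converges to a blow-up $(\Y,y)$, the measures $\cH^n$ converge to $\mm$ as in (C4), and $\nu_i$ converges weakly to a finite measure $\nu$.

\emph{Step 2: the limit function.} Put $D_i:=\overline B(x_i,3/2)$ and $D:=B(y,3/2)$. For $s<1/100$, take a maximal $s$-separated set $\{z_l\}$ in $D_i$. It has at most $Cs^{-n}$ points, and the balls $B(z_l,4s)$ have bounded overlap. Let $\{\psi_l\}$ be a $(C/s)$-Lipschitz partition of unity on $D_i$ subordinate to the balls $B_l:=B(z_l,2s)$, and put $u_i^s:=\sum_l(u_i)_{B_l}\psi_l$. By \eqref{eq:small} and H\"older's inequality,
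\begin{equation}\label{eq:conv}
\int_{D_i}|u_i-u_i^s|\le Cs^{n+1-n/p}\sum_l\nu_i(B(z_l,4s))^{1/p}\le Cs .
\end{equation}
If $B_l$ meets $B_{l'}$, then \eqref{eq:small} on $B(z_l,6s)$ bounds the difference of the two means by a constant $C(s)$ independent of $i$. The set $D_i$ is connected, and one of the $B_l$ lies in $B(x_i,1)$. So, for fixed $s$, the functions $u_i^s$ are uniformly bounded and uniformly Lipschitz. Along a diagonal subsequence, they converge uniformly to functions $v^s$, for $s$ in a sequence tending to $0$. By \eqref{eq:conv}, the $v^s$ form a Cauchy sequence in $L^1(D,\mm)$. Let $v$ be its limit.

Let $z_i\to z$, $0<t'<t$, $\sfd(z,y)+t<3/2$ and $c\in\R$. Comparing with $u_i^s$ and $v^s$ and letting $s\to0$, we obtain
\begin{equation}\label{eq:limit}
\limsup_i\int_{B(z_i,t')}|u_i-c|\le\int_{B(z,t)}|v-c|\,\d\mm\le\liminf_i\int_{B(z_i,t)}|u_i-c|.
\end{equation}
The $u_i$ are bounded in $L^1(D_i)$, so the constants minimizing the last integrals are bounded. Hence the second inequality also holds with $\inf_c$ in front of both integrals.

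By \eqref{eq:normal} and \eqref{eq:limit}, $v$ is not a.e.\ constant on $D$. It is a.e.\ constant near each regular point, by \eqref{eq:limit} and the Euclidean Poincar\'e inequality in the charts of Lemma \ref{lem:chart}, since $\|g_i\|_p\to0$. Corollary \ref{cor:wall} provides a wall $W\subseteq D$ of dimension $k$, with $n-k\le\sigma(\Y)\le\sigma^*(\X)$, and values $c_1\ne c_2$.

\emph{Step 3: the codimension of the wall.} We may assume that $W$ is relatively compact in $D$. For $z\in W$ and small $r$, \eqref{eq:jump}, \eqref{eq:limit} and \eqref{eq:small} give
\[
C^{-1}r^n\le\inf_c\int_{B(z,3r)}|v-c|\,\d\mm\le(3r)^{n+1-n/p}\,\nu(\overline B(z,6r))^{1/p}.
\]
Thus $\nu(\overline B(z,6r))\ge C^{-1}r^{n-p}$. There are at least $C^{-1}r^{-k}$ disjoint balls of this form and $\nu$ is finite, so $p\le n-k\le\sigma^*(\X)$. The hypothesis then forces $\sigma^*(\X)=1$ and $k=n-1$.

Fix $z\in W$, a small $r$, and $a^1,a^2$ as in \eqref{eq:jump}. Take $(z_i,a_i^1,a_i^2)\to(z,a^1,a^2)$. By Theorem \ref{thm:avoid}.(iii) and Lemma \ref{lem:cross}, for large $i$,
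\[
|c_1-c_2|\le Cr^{1-n}\int_{B(z_i,10r)}g_i+Cr^{-n}\sum_{j=1,2}\int_{B(a_i^j,r/3)}|u_i-c_j|.
\]
The right-hand side tends to $0$ by \eqref{eq:normal}, \eqref{eq:jump} and \eqref{eq:limit}. This is a contradiction.
\end{proof}

\subsection{Walls of large codimension}
We now prove that the conditions are necessary. Fix a smooth $\varphi\colon\R\to[0,1]$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$, and put $\varphi_j(t):=\frac1j\sum_{l=j+1}^{2j}\varphi(2^lt)$. The function $\varphi_j$ vanishes near $0$ and equals $1$ on $[2^{-j},\infty)$. Suppose that $q>1$ and that $h\ge0$ is a $1$-Lipschitz function such that, on a relatively compact ball $B$,
\begin{equation}\label{eq:tube}
\mu(B\cap\{0<h\le t\})\le Ct^q\qquad\text{for all small }t.
\end{equation}
Summing over the sets $\{2^{-l}<h\le2^{1-l}\}$, we get
\begin{equation}\label{eq:log}
\int_B|\varphi_j'\circ h|^q\,\d\mu\le Cj^{1-q}\longrightarrow0 .
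\end{equation}
It follows that $\chi_{\{h>0\}}=\lim_j\varphi_j\circ h$ has zero minimal $p$-weak upper gradient on $B$ for every $p\le q$. Indeed, along a subsequence the series $\sum_j|\varphi_j'\circ h|$ converges in $L^p(B)$, and each of its tails is an upper gradient of the limit.

\begin{lemma}\label{lem:tube}
Let $\X$ be a purely $n$-dimensional $\GCBA$ space with $q:=\sigma(\X)\ge2$. There are a ball $B=B(z,\rho)$ and a $1$-Lipschitz function $h\ge0$ satisfying \eqref{eq:tube}, such that $z$ lies in the closure of $\{h>0\}$ and in the closure of the interior of $\{h=0\}$.
\end{lemma}

\begin{proof}
Take a connected open set $U$ and a relatively closed $S_0\subseteq U$ of dimension $n-q$ with $U\setminus S_0=U_1\sqcup U_2$, where $U_1,U_2$ are open and nonempty. The set $S_0$ has empty interior, so $U\subseteq\overline{U_1}\cup\overline{U_2}$. Hence $S:=U\cap\overline{U_1}\cap\overline{U_2}$ is a nonempty subset of $S_0$. A set of dimension at most $n-2$ does not disconnect an $n$-dimensional Euclidean ball \cite[Theorem IV.4]{HW}, so $S$ has no regular points.

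Put $h:=\sfd(\cdot,U_2)$ and $v:=\chi_{\{h>0\}}$ on $U$. Then $S(v)=S$, and Corollary \ref{cor:wall} gives a wall $W\subseteq S_0$ of dimension $k\le n-q$. Choose $z\in W$ and $\rho$ such that $B(z,2\rho)\subseteq U$ is tiny and $S\cap B(z,2\rho)\subseteq W$. Let $a\in B(z,\rho)$ with $h(a)>0$, and let $b$ be a nearest point to $a$ in $\overline{U_2}$. Then $b\in B(z,2\rho)$, and the geodesic from $a$ to $b$ lies in $\overline{U_1}$. So $b\in W$. Thus $B\cap\{0<h\le t\}$ is covered by $Ct^{-k}$ balls of radius $2t$, and (C4) gives \eqref{eq:tube}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}, necessity]
If $\sigma(\X)\ge\max\{p,2\}$, then the function $\chi_{\{h>0\}}$ from Lemma \ref{lem:tube} violates the $p$-constancy property. By Theorem \ref{thm:constancy}, this completes the proof of (i).

For (ii), let $\X_i=r_i^{-1}\X$ converge to a blow-up $\Y$ with $\sigma(\Y)\ge\max\{p,2\}$. Suppose that \eqref{eq:PI} holds, with constants $C,\lambda$, on a compact neighbourhood of the closure of the set of base points. Apply Lemma \ref{lem:tube} to $\Y$, and extend $h$ to a $1$-Lipschitz function on the ambient space of the convergence. Fix $s<\rho/\lambda$ and $z_i\to z$. The function $\varphi_j\circ h$ has the continuous upper gradient $|\varphi_j'\circ h|$ on $\X_i$. We apply \eqref{eq:PI} on $B(z_i,s)$ and let $i\to\infty$. By (C4),
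\[
\inf_c\int_{B(z,s)}|\varphi_j\circ h-c|\,\d\mm\le C'\Big(\int_{B(z,\rho)}|\varphi_j'\circ h|^p\,\d\mm\Big)^{1/p},
\]
with $C'$ independent of $j$. The right-hand side tends to $0$ by \eqref{eq:log}. The left-hand side does not, since for large $j$ the function $\varphi_j\circ h$ equals $0$ and $1$ on two fixed nonempty open subsets of $B(z,s)$. This is a contradiction.
\end{proof}

\subsection{Avoiding a closed singular set}\label{sec:avoid}
It remains to prove Theorem \ref{thm:avoid}. The proof uses only Section \ref{sec:prelim}.

Let $(\Co,o)$ be a tangent cone of a $\GCBA$ space that is not Euclidean. Write $\Co=\R^k\times\Z$ with $k$ maximal. Passing to the tangent cone at $o$, we may assume that $\Z$ is the Euclidean cone over a nonempty compact $\CAT(1)$ space $\Sigma$, and that $o=(0,o_\Z)$. Let $\tau$ denote the distance from the \emph{spine} $\R^k\times\{o_\Z\}$. At a point off the spine, the tangent cone of $\Co$ splits off $\R^{k+1}$. Therefore
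\begin{equation}\label{eq:spine}
(\Co,c)\text{ is isometric to }(\Co,o)\quad\Longrightarrow\quad\tau(c)=0 .
\end{equation}

We also need that \emph{every Lipschitz function $\psi$ on $\Z$ that is affine along geodesics is constant}. This is a case of the splitting theorem of \cite{AB05}, and we recall the argument. Assume that $\psi(o_\Z)=0$ and $\Lambda:=\max_\Sigma|\psi|>0$. Extending geodesics through the tip shows that both values $\pm\Lambda$ are attained on $\Sigma$. Each is attained at a unique point $\xi^\pm$, because the midpoint of two distinct unit vectors has norm less than $1$. Asymptotic rays have the same $\psi$-slope. Given a point of $\Z$, extend the ray from it asymptotic to $\xi^+$ to a line. The other half of this line has slope $-\Lambda$, so it is asymptotic to $\xi^-$. Hence $\Z$ is a union of parallel lines and splits off $\R$ by \cite[Theorem II.2.14]{BH}. This contradicts the maximality of $k$.

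Fix $\eta:=10^{-3}$.

\begin{lemma}\label{lem:cone}
If $\eps$ is small enough, depending on $\Co$, then the following holds for every $\eps$-approximation $f$ from a pointed $\GCBA$ space $(\X,x)$ to $(\Co,o)$.
\begin{itemize}
\item[(i)] If $x'\in B(x,20)$ and $(\X,x')$ is $\eps$-close to $(\Co,o)$, then $\tau(f(x'))\le\eta$.
\item[(ii)] There is a map $F$ as in Lemma \ref{lem:affine}, with $\delta=1/100$, such that $|F(z)-F(z')|\ge s/3$ whenever $z,z'\in B(x,10)$, $s:=\sfd(z,z')>0$, and both $(s^{-1}\X,z)$ and $(s^{-1}\X,z')$ are $\eps$-close to $(\Co,o)$.
\end{itemize}
\end{lemma}

\begin{proof}
A sequence of counterexamples to (i), with $\eps_i\to0$, would produce a limit point violating \eqref{eq:spine}.

Consider a sequence of counterexamples to (ii). Choose maps $F_i$ by Lemma \ref{lem:affine} with $\delta_i\to0$, and let $z_i,z_i',s_i$ violate the inequality. Then $(s_i^{-1}\X_i,z_i)\to(\Co,o)$. Along a subsequence, $z_i'$ converges to a point $z'$ at distance $1$ from $o$, which lies on the spine by \eqref{eq:spine}. We may also assume that $(F_i-F_i(z_i))/s_i$ converges to a Lipschitz map $G\colon\Co\to\R^k$. By Lemma \ref{lem:affine}.(ii), $G$ is affine along geodesics. So it is constant on each set $\{w\}\times\Z$, and $G=T\circ\pi$ for a linear map $T$ of $\R^k$. By Lemma \ref{lem:affine}.(iii), $G(\overline B(o,2))$ contains the unit ball. Hence $T$ is invertible with $\|T^{-1}\|\le2$, and $|G(z')|\ge1/2$. This contradicts $|G(z')|\le1/3$.
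\end{proof}

For each $\Co$, we fix $\eps(\Co)\in(0,\eta)$ so small that Lemma \ref{lem:cone} holds and that Lemma \ref{lem:affine}, with $\delta=1/100$, applies to $3\eps(\Co)$-approximations.

\begin{proof}[Proof of Theorem \ref{thm:avoid}]
\emph{Step 1: one cone at all scales.} The pointed Gromov--Hausdorff topology on proper length spaces is second countable. So there is a countable family of tangent cones at points of $S$ such that every $T_z\X$, $z\in S$, is $\eps(\Co)/10$-close to some member $\Co$. By (G2), the countably many sets
\[
E(\Co,l):=\{z\in S:\ (r^{-1}\X,z)\text{ is $\eps(\Co)/2$-close to $(\Co,o)$ for all }r\le1/l\}
\]
cover $S$. Since $S$ is locally compact, Baire's theorem shows that the closure of some $E(\Co,l)$ contains a set $S\cap B(z_0,100r_0)$, with $z_0\in S$ and $100r_0\le1/l$. Put $\eps:=\eps(\Co)$. By approximating the base point, we obtain that
\begin{equation}\label{eq:uniform}
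(r^{-1}\X,z)\text{ is $\eps$-close to }(\Co,o)\quad\text{for all }z\in S\cap B(z_0,100r_0),\ r\le100r_0 .
\end{equation}
Let $V:=B(z_0,r_0)$, and let $k,\Z,\Sigma,\tau$ be associated with $\Co$ as above.

Points of $\Sigma$ at distance less than $\pi$ are joined by a geodesic. By compactness, $\Sigma$ has finitely many components $\Sigma_1,\dots,\Sigma_m$, each of finite intrinsic diameter. Choose unit vectors $e_j=(0,\xi_j)\in\Co$ with $\xi_j\in\Sigma_j$. They are at mutual distance $2$. There is $L_0$ such that every point of
\[
Q:=B(o,6)\cap\{\tau\ge1/10\}
\]
is joined to some $e_j$ by a curve in $Q$ of length at most $L_0$. To see this, move first in the factor $\R^k$, then radially in $\Z$, and then in $\Sigma$.

\emph{Step 2: one scale.} Let $z\in S\cap B(z_0,2r_0)$ and $r\le3r_0$. We rescale so that $r=1$, and fix an $\eps$-approximation $f$ given by \eqref{eq:uniform}. By Lemma \ref{lem:cone}.(i), $\tau\circ f\le\eta$ on $S\cap B(z,20)$. Consequently,
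\begin{equation}\label{eq:far}
\sfd(a,S)\ge\tau(f(a))-2\eta\qquad\text{for }a\in B(z,10).
\end{equation}
We call $a$ a \emph{lift} of $c\in\Co$ if $\sfd(f(a),c)\le\eps$. Let $A(z,r)$ consist of one lift of each $e_j$. This set is $1$-separated, lies in $B(z,1+3\eta)$, and is at distance at least $1-3\eta$ from $S$.

Let $a\in B(z,5)$ with $\sfd(a,S)\ge1/4$. Moving $f(a)$ away from the spine by $1/10$, we reach a point $c\in Q$. Any lift of $c$ is at distance less than $1/4$ from $a$, so the geodesic from $a$ to it avoids $S$. Join $c$ to some $e_j$ in $Q$, and divide this curve into at most $100L_0+1$ pieces of length at most $1/100$. Lift the division points, ending in $A(z,r)$. Consecutive lifts are at distance at most $1/100+3\eta$, and by \eqref{eq:far} they are at distance at least $1/10-3\eta$ from $S$. So the geodesics between them avoid $S$. Scaling back, we find $L_1=L_1(\Co)\ge1$ such that
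\begin{equation}\label{eq:step}
a\in B(z,5r),\quad\sfd(a,S)\ge r/4\quad\Longrightarrow\quad\sfd_S(a,A(z,r))\le L_1r .
\end{equation}

\emph{Step 3: proof of (i).} Let $z\in S\cap V$, $r\le r_0$ and $a\in V\setminus S$. Let $z'\in S$ be a nearest point to $a$. Put $s:=\sfd(a,z')$ and $t:=\sfd(a,z)+r$, so that $z'\in B(z_0,2r_0)$, $s<t\le3r_0$ and $\sfd(z,z')\le2t$. Starting at $a$, we pass successively to a point of each of the sets
\[
A(z',s),\ A(z',2s),\ A(z',4s),\ \dots,\ A(z',t),\ A(z,t),\ A(z,t/2),\ \dots,\ A(z,r).
\]
Here the last change of scale in each of the two progressions is by a factor of at most $2$. At every step, the current point satisfies the hypothesis of \eqref{eq:step} for the next set. The scales in each progression add up to at most $3t$. This gives (i) with $L=6L_1$.

\emph{Step 4: proof of (ii) and (iii).} We rescale again so that $r=1$, and take $F$ from Lemma \ref{lem:cone}.(ii). It is $2$-Lipschitz on $B(z,10)$, and it is biLipschitz on $S\cap B(z,10)$ by \eqref{eq:uniform}. For $a,b\in A(z,r)$, Lemma \ref{lem:affine}.(i) gives $|F(a)|,|F(b)|<1/20$. Let $|w|<1/20$. By Lemma \ref{lem:affine}.(iii), the fibre over $w$ contains points $a'\in B(a,1/5)$ and $b'\in B(b,1/5)$. They lie in $B(z,2)$, so by Lemma \ref{lem:affine}.(iv) they are joined in the fibre by a curve of length less than $8$. This curve stays in $B(z,10)$, which proves (ii).

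In the situation of (iii), compose $f$ with the approximations from $\X_i$ to $\Y$. For large $i$, this gives a $3\eps$-approximation from $(r^{-1}\X_i,z_i)$ to $(\Co,o)$ that sends $a_i$ and $b_i$ to within $3\eps$ of $\{e_1,\dots,e_m\}$. By the choice of $\eps(\Co)$, Lemma \ref{lem:affine} applies to it. The argument just given shows that $\{a_i,b_i\}$ is $k$-linked.
\end{proof}

\section{Examples}\label{sec:examples}

For $\alpha>1$, equip the double cusp $D_\alpha:=\{(s,t)\in\R^2:\ |t|\le|s|^\alpha\}$ with its length metric, and let $o$ be the origin. Closed Jordan domains with rectifiable boundary are $\CAT(0)$ in their length metric \cite{Bishop}, so $D_\alpha$ is $\CAT(0)$. The boundary curves $\ell_\pm:=\{t=\pm|s|^\alpha\}$ are geodesic lines: the Euclidean projection onto the convex set $\{\pm t\ge|s|^\alpha\}$ is a $1$-Lipschitz retraction of $D_\alpha$ onto $\ell_\pm$. Let $P_\alpha$ be obtained by gluing a half-plane to $D_\alpha$ along each of these lines. It is a topological plane, and all its tangent cones are $\R^2$.

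We use that gluing $\CAT(0)$ spaces along complete convex subsets gives a $\CAT(0)$ space, and that complete $\CAT(0)$ topological manifolds are geodesically complete \cite[Theorem II.11.1 and Proposition II.5.12]{BH}. Each space below is a finite union of closed convex subsets that are topological manifolds, so it is geodesically complete.

\begin{example}[No finite Poincar\'e exponent]
Let $\X$ be $P_2\times\R$ with half-planes $H_\pm$ glued along the lines $\ell_\pm\times\{0\}$. Each $H_\pm$ forms a convex flat plane together with $\ell_\pm\times[0,\infty)$. Fix $p<\infty$ and $\lambda\ge1$. For small $s>0$, put
\[
x:=((s,0),0),\qquad r:=4s^2,\qquad u:=\min\{1,s^{-2}\sfd(\cdot,H_-)\}.
\]
In $B(x,\lambda r)$, we have $u=0$ on $H_-$ and $u=1$ on $H_+$. Both half-planes meet $B(x,r)$ and $B(x,\lambda r)$ in sets of measure comparable to $r^2$, while the three-dimensional part of $B(x,\lambda r)$ has measure $O(r^3)$. So the left-hand side of \eqref{eq:PI} stays away from $0$ as $s\to0$. The pointwise Lipschitz constant of $u$ is at most $4/r$, and it vanishes on the two-dimensional part of $B(x,\lambda r)$. So the right-hand side is $O(r^{1/p})$, and \eqref{eq:PI} fails.
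\end{example}

\begin{example}[Non-integer thresholds]
Let $1<\alpha<2$. Glue one copy of $\R^3$ to $D_\alpha$ along $\ell_+$ and another along $\ell_-$, each along a straight line. The result contains a convex copy of $P_\alpha$. Let $\X_\alpha$ be the wedge at $o$ of two such spaces. The spaces $\X_\alpha$ are mutually homeomorphic. We claim that $\X_\alpha$ has the $p$-Sobolev-to-Lipschitz property if and only if $p>1+\alpha$. By Theorem \ref{thm:constancy}, we may check constancy instead.

Since $\mu(B(o,t))\le Ct^{1+\alpha}$ for $t\le1$, the distance $h$ from one half of the wedge satisfies \eqref{eq:tube} with $q=1+\alpha$. So constancy fails for $p\le1+\alpha$.

Let $p>1+\alpha$ and let $g_v=0$ on a small ball. As before, $v$ is constant along the curves on which a certain $g\in L^p$ is integrable. It is locally a.e.\ constant in each copy of $\R^3$ and in the interior of each cusp. By Fubini's theorem, for almost every $x\in\ell_\pm$ the function $g$ is integrable on a vertical segment of $D_\alpha$ ending at $x$, and $g^p$ is integrable near $x$ in the normal plane to $\ell_\pm$ in $\R^3$. As $p>2$, $g$ is then integrable on almost every short segment from $x$ in that plane. So the constants agree across $\ell_\pm\setminus\{o\}$. Near $o$, in each of the four cusps, H\"older's inequality gives
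\[
\int_{-1}^1\int_0^\rho g(\pm s,\theta s^\alpha)\,\d s\,\d\theta\le C\|g\|_p\Big(\int_0^\rho s^{-\alpha/(p-1)}\,\d s\Big)^{1-1/p}<\infty .
\]
So all the constants near $o$ equal $v(o)$, and constancy holds.
\end{example}

\begin{example}[Tangent cones do not suffice]
Let $P:=P_4$ and $D:=D_4$, a convex subset of $P$. The function $f:=\sfd(o,\cdot)^2$ is convex on $P$, so the warped product $P\times_f[0,1]$ is $\CAT(0)$ by \cite{AB04}. Its faces $P\times\{0\}$ and $P\times\{1\}$ are convex copies of $P$. Let $G$ be a flat sector of angle $3\pi$ and let $H$ be a half-plane. We identify their boundaries with $\R$, with the tip of $G$ at $0$. Gluing along the two faces, we obtain a $\CAT(0)$ space homeomorphic to $\R^4$,
\[
M:=(P\times G)\ \cup\ \big((P\times_f[0,1])\times\R\big)\ \cup\ (P\times H).
\]
Let $K\subseteq G$ be the central subsector of angle $\pi$, and put
\[
E:=(D\times K)\ \cup\ \big((D\times_f[0,1])\times\{0\}\big).
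\]
Let $\pi_D,\pi_K$ be the nearest point projections. We have $f\circ\pi_D\le f$, and $\pi_K$ maps $\partial G$ to the tip. Hence the maps $\pi_D\times\pi_K$, $(z,a,b)\mapsto(\pi_Dz,a,0)$ and $(z,w)\mapsto(\pi_Dz,1,0)$ on the three pieces form a $1$-Lipschitz retraction of $M$ onto $E$. So $E$ is convex. Let $\X$ be the union of two copies of $M$ glued along $E$.

Call a closed set \emph{large} if all its nonempty relatively open subsets have dimension at least $3$. The double of a $4$-manifold along a large set has $\sigma=1$. Indeed, a closed set of dimension at most $2$ does not locally separate either copy, and it is nowhere dense in the gluing set. The set $E$ is large, so $\sigma(\X)=1$.

Each tangent cone of $M$ is the product of $\R^2$ with a flat cone of angle $2\pi$ or $4\pi$. At a point of $E$ over $z\in D$, the tangent cone of $\X$ is its double along a set $T_zD\times K'$. If $z\ne o$, then $T_zD$ is a plane or a half-plane, and $K'$ is a tangent cone of the union of $K$ with a segment attached at the tip. If $z=o$, then $T_zD$ is a line and $K'$ is a tangent cone of $K$, because $f$ vanishes to second order. In both cases the gluing set is large. Hence $\sigma(T_x\X)=1$ for every $x\in\X$.

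Finally, rescale by $s^{-3}$ around the point $((s,0),1/2,0)\in E$, and let $s\to0$. There the cusp has width of order $s^4$, and the warped interval has length of order $s^2$. So $M$ converges to $\R^4$ and $E$ converges to a plane. The blow-up consists of two copies of $\R^4$ glued along $\R^2$, and $\sigma^*(\X)\ge2$. By Theorem \ref{thm:sharp}, $\X$ and all its tangent cones have the $1$-Sobolev-to-Lipschitz property, but $\X$ satisfies no local $(1,2)$-Poincar\'e inequality.
\end{example}

\begin{thebibliography}{99}

\bibitem{AB04} S.~B. Alexander and R.~L. Bishop. Curvature bounds for warped products of metric spaces. \emph{Geom. Funct. Anal.}, 14:1143--1181, 2004.

\bibitem{AB05} S.~B. Alexander and R.~L. Bishop. A cone splitting theorem for Alexandrov spaces. \emph{Pacific J. Math.}, 218:1--15, 2005.

\bibitem{Bishop} R.~L. Bishop. The intrinsic geometry of a Jordan domain. \emph{Int. Electron. J. Geom.}, 1:33--39, 2008.

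\bibitem{BH} M.~R. Bridson and A.~Haefliger. \emph{Metric spaces of non-positive curvature}. Springer, 1999.

\bibitem{CCI} E.~Caputo, N.~Cavallucci, and T.~Ikonen. Sobolev-to-Lipschitz property of geodesically complete spaces with curvature bounded from above. arXiv:2606.24374, 2026.

\bibitem{CMMP} N.~Cavallucci, D.~Marti, A.~Mondino, and R.~Perales. Orientability of metric manifolds and metric spaces with curvature bounds. arXiv:2610.03968, 2026.

\bibitem{CS} N.~Cavallucci and A.~Sambusetti. Packing and doubling in metric spaces with curvature bounded above. \emph{Math. Z.}, 300, 2022.

\bibitem{CN} J.~Cheeger and A.~Naber. Lower bounds on Ricci curvature and quantitative behavior of singular sets. \emph{Invent. Math.}, 191:321--339, 2013.

\bibitem{CrS} P.~Creutz and E.~Soultanis. Maximal metric surfaces and the Sobolev-to-Lipschitz property. \emph{Calc. Var. Partial Differential Equations}, 59, 2020.

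\bibitem{EF} J.~Eells and B.~Fuglede. \emph{Harmonic maps between Riemannian polyhedra}. Cambridge University Press, 2001.

\bibitem{EB} S.~Eriksson-Bique. Density of Lipschitz functions in energy. \emph{Calc. Var. Partial Differential Equations}, 62, 2023.

\bibitem{EH} B.~Esmayli and P.~Haj{\l}asz. The coarea inequality. \emph{Ann. Fenn. Math.}, 46:965--991, 2021.

\bibitem{GIZ} M.~Garc\'ia-Bravo, T.~Ikonen, and Z.~Zhu. On infinity thick quasiconvexity and applications. arXiv:2509.01194, 2025.

\bibitem{HK} J.~Heinonen and P.~Koskela. Quasiconformal maps in metric spaces with controlled geometry. \emph{Acta Math.}, 181:1--61, 1998.

\bibitem{HKST} J.~Heinonen, P.~Koskela, N.~Shanmugalingam, and J.~T. Tyson. \emph{Sobolev spaces on metric measure spaces}. Cambridge University Press, 2015.

\bibitem{HW} W.~Hurewicz and H.~Wallman. \emph{Dimension theory}. Princeton University Press, 1941.

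\bibitem{KZ} S.~Keith and X.~Zhong. The Poincar\'e inequality is an open ended condition. \emph{Ann. of Math. (2)}, 167:575--599, 2008.

\bibitem{LN} A.~Lytchak and K.~Nagano. Geodesically complete spaces with an upper curvature bound. \emph{Geom. Funct. Anal.}, 29:295--342, 2019.

\bibitem{Nagano} K.~Nagano. Wall singularity of spaces with an upper curvature bound. arXiv:2601.22673, 2026.

\bibitem{Semmes} S.~Semmes. Finding curves on general spaces through quantitative topology, with applications to Sobolev and Poincar\'e inequalities. \emph{Selecta Math. (N.S.)}, 2:155--295, 1996.

\bibitem{Simon} L.~Simon. Schauder estimates by scaling. \emph{Calc. Var. Partial Differential Equations}, 5:391--407, 1997.

\end{thebibliography}

\end{document}
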